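\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}

\newcommand{\leg}[2]{({#1}\!\mid\!{#2})}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Biggabs}[1]{\Bigg\lvert#1\Bigg\rvert}
\newcommand{\sums}[1]{\sum_{\substack{#1}}}
\newcommand{\eul}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}

\DeclareMathOperator{\E}{E}

\begin{document}

\title[Norms of Fekete and Galois polynomials via cumulants]{\boldmath $L^{2q}$ norms of Fekete and Galois polynomials via cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fekete and Galois polynomials take their coefficients from multiplicative and additive characters of finite fields, respectively. For every positive integer $q$, G\"unther and Schmidt determined the limit of the normalised $L^{2q}$ norm on the unit circle of these polynomials and of their cyclic shifts. We give a short proof of all their formulas by a single calculation. The values of the polynomial at roots of unity are replaced by independent random variables, and the resulting moment is expanded into cumulants. The tangent and Carlitz numbers in the formulas are the cumulants of a random sign and of a random point on the unit circle, and the Eulerian numbers come from powers of a geometric sum. The character sum bounds of Weil and Katz are used as in the original proof. The only further estimate is that of a harmonic sum.
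\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be the uniform probability measure on the complex unit circle. For $\alpha\ge1$, a polynomial $f\in\C[z]$ has $L^\alpha$ norm
\[
\norm{f}_\alpha=\bigg(\int\abs{f}^\alpha\,d\mu\bigg)^{1/\alpha}.
\]
Littlewood and Erd\H{o}s asked how close to constant $\abs{f}$ can be on the circle when every coefficient of $f$ is $-1$ or $1$ (see Littlewood~\cite{Lit1968} and Borwein~\cite{Bor2002} for background). Balister, Bollob\'as, Morris, Sahasrabudhe, and Tiba~\cite{BBMST2020} showed that $\abs{f}/\norm{f}_2$ can be kept between two positive constants, and a recent preprint~\cite{OAI2026} announces that it can be made uniformly close to~$1$. A related problem is to determine the norms of specific polynomials of this kind.

We consider two classical families. Let $p$ be an odd prime, let $\leg{\,\cdot\,}{p}$ be the Legendre symbol, and let $r$ be an integer. The \emph{Fekete polynomial} and the \emph{shifted Fekete polynomials} are
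\[
f_p(z)=\sum_{j=0}^{p-1}\leg{j}{p}\,z^j\qquad\text{and}\qquad f_p^r(z)=\sum_{j=0}^{p-1}\leg{j+r}{p}\,z^j.
\]
If $n+1$ is a power of two, then each primitive element $\theta$ and each nontrivial additive character $\psi$ of $\F_{n+1}$ give a \emph{Galois polynomial}
\[
g_n(z)=\sum_{j=0}^{n-1}\psi(\theta^j)\,z^j.
\]

The asymptotic $L^4$ norms of these polynomials were found by H{\o}holdt and Jensen~\cite{HohJen1988} and by Jensen, Jensen, and H{\o}holdt~\cite{JenJenHoh1991}. G\"unther and Schmidt~\cite{GunSch2017} obtained explicit formulas for the asymptotic $L^{2q}$ norms for all positive integers $q$. Besides the bounds of Weil and Katz, their proof has three main ingredients. The first is an estimate for an exponential sum in $2q-1$ variables, which rests on an $L^1$ bound for Dirichlet kernels of polyhedra and on a Bernstein-type inequality. The second is a pair of inclusion-exclusion identities, one for each family. The third is an evaluation of the resulting sums over constrained tuples, again for each family separately.

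Klurman, Lamzouri, and Munsch~\cite{KLM2023} later proved that Fekete polynomials, suitably rescaled, converge in law to a random process. This was extended to shifts by Mossinghoff~\cite{Mos2024} and to other lengths by Bober, Klurman, and Shala~\cite{BKS2025}. These results cover all $L^\alpha$ norms, but express the limit as an integral of a moment of an infinite random series. As far as we know, the explicit formulas have not been derived in this way, and Galois polynomials have not been treated.

In this paper we prove the formulas of~\cite{GunSch2017} by working at one point of the circle at a time and integrating only at the end. At a fixed point, the error term is bounded by a power of a sum in one variable, so no polyhedra are needed. The main term is a moment of a finite sum of independent random variables. Additivity of cumulants then takes the place of both inclusion-exclusion identities and produces the formula already factored over the blocks of a partition. The two families differ only in the choice of one random variable. No limiting process is constructed, so there is also no truncation or tightness argument.

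Several of the ideas come from earlier work. Interpolation of $f_p$ at roots of unity was used by Montgomery~\cite{Mon1980} and by Conrey, Granville, Poonen, and Soundararajan~\cite{CGPS2000}, who also modelled the interpolated values by random signs. For Fekete polynomials and their shifts, the argument of Lemma~\ref{lem:comparison} occurs in~\cite[Section~4.1]{KLM2023} and~\cite[Section~4.1]{Mos2024}. The hypothesis of Proposition~\ref{pro:main} is modelled on a criterion of Jedwab, Katz, and Schmidt~\cite{JedKatSch2013} for $q=2$, and we verify it as in~\cite{GunSch2017}. The limit~\eqref{eqn:b_limit} is also used in~\cite{GunSch2017}, and the expansion of moments into cumulants is classical~\cite{LeoShi1959}. Our contribution is the direct passage from the finite random model to the explicit formulas. We quote without proof only the bounds of Weil and Katz (Lemmas~\ref{lem:weil} and~\ref{lem:katz}) and the basic properties of Gauss sums.

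\section{Results}

All results in this section are due to G\"unther and Schmidt~\cite{GunSch2017}, whose notation we keep. The set of partitions of $\{1,\dots,m\}$ into nonempty blocks is denoted by $\Pi_m$, and a partition is \emph{even} if it has no block of odd size. The \emph{generalised Eulerian numbers} are
\begin{equation}
\eul{d}{x}=\sum_{j=0}^{d+1}(-1)^j\binom{d+1}{j}\max(0,x+1-j)^d,   \label{eqn:eulerian}
\end{equation}
where $d$ is a positive integer and $x$ is real. They vanish for $x\le-1$. They also vanish for $x\ge d$, where the sum is a $(d+1)$-th difference of a polynomial of degree $d$. The \emph{signed tangent numbers} $T(k)$ and the \emph{signed Carlitz numbers} $C(k)$ are given by
\begin{equation}
\log\cosh z=\sum_{k\ge1}\frac{T(k)}{(2k)!}\,z^{2k}
\qquad\text{and}\qquad
\log\sum_{k\ge0}\frac{z^k}{(k!)^2}=\sum_{k\ge1}\frac{C(k)}{(k!)^2}\,z^k.   \label{eqn:T_and_C}
\end{equation}
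(With $-z$ in place of $z$, the second series is $\log J_0(2\sqrt z)$, where $J_0$ is the Bessel function.)

The first result concerns Fekete polynomials.

\begin{theorem}
\label{thm:fekete}
For every positive integer $q$,
\[
\lim_{p\to\infty}\left(\frac{\norm{f_p}_{2q}}{\sqrt p}\right)^{2q}=\sums{\pi\in\Pi_{2q}\\\text{$\pi$ even}}\;\sums{a_1,\dots,a_\ell\in\Z\\a_1+\dots+a_\ell=q}\;\prod_{i=1}^\ell\frac{T(N_i)}{(2N_i-1)!}\eul{2N_i-1}{a_i-1},
\]
where $2N_1,\dots,2N_\ell$ are the block sizes of $\pi$.
\end{theorem}

This limit can also be computed by a recursion.

\begin{corollary}
\label{cor:fekete}
The limit in Theorem~\ref{thm:fekete} is $F(q,q)$, where $F(0,0)=1$,
\[
F(k,m)=\sum_{j=1}^k\binom{2k-1}{2j-1}\frac{T(j)}{(2j-1)!}\sum_{i\in\Z}\eul{2j-1}{i-1}F(k-j,m-i)
\]
for $1\le m\le 2k-1$, and $F(k,m)=0$ in all other cases.
\end{corollary}

The next two statements are the analogues for Galois polynomials.

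\begin{theorem}
\label{thm:galois}
For every positive integer $q$ and every choice of Galois polynomials $g_n$,
\[
\lim_{n\to\infty}\left(\frac{\norm{g_n}_{2q}}{\sqrt n}\right)^{2q}\!=\sum_{\pi\in\Pi_q}\binom{q}{N_1,\dots,N_\ell}\!\sums{a_1,\dots,a_\ell\in\Z\\a_1+\dots+a_\ell=q}\,\prod_{i=1}^\ell\frac{C(N_i)}{(2N_i-1)!}\eul{2N_i-1}{a_i-1},
\]
where $N_1,\dots,N_\ell$ are the block sizes of $\pi$.
\end{theorem}

\begin{corollary}
\label{cor:galois}
The limit in Theorem~\ref{thm:galois} is $G(q,q)$, where $G(0,0)=1$,
\[
G(k,m)=\sum_{j=1}^k\binom{k}{j}\binom{k-1}{j-1}\frac{C(j)}{(2j-1)!}\sum_{i\in\Z}\eul{2j-1}{i-1}G(k-j,m-i)
\]
for $1\le m\le 2k-1$, and $G(k,m)=0$ in all other cases.
\end{corollary}

The last result contains Theorem~\ref{thm:fekete} as the case $r=0$.

\begin{theorem}
\label{thm:shifted}
Suppose that the integer $r$ varies with $p$ so that $r/p$ tends to a real number $R$. Then, for every positive integer $q$,
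\begin{multline*}
\lim_{p\to\infty}\left(\frac{\norm{f_p^r}_{2q}}{\sqrt p}\right)^{2q}\\
=\sums{\pi\in\Pi_{2q}\\\text{$\pi$ even}}\;\sums{a_1,\dots,a_\ell\in\Z\\a_1+\dots+a_\ell=q}\;\prod_{i=1}^\ell\frac{T(N_i)}{(2N_i-1)!}\eul{2N_i-1}{2R(N_i-P_i)+a_i-1},
\end{multline*}
where $\pi$ has $\ell$ blocks and the $i$-th block has $2N_i$ elements, of which $P_i$ exceed~$q$.
\end{theorem}

Section~\ref{sec:calculation} contains the calculation common to all of these results. We apply it to Fekete polynomials in Section~\ref{sec:fekete} and to Galois polynomials in Section~\ref{sec:galois}.

\section{Calculation of $L^{2q}$ norms}
\label{sec:calculation}

From now on $q$ is a fixed positive integer. Let $X$ be a bounded complex random variable with the same distribution as $-X$. Its \emph{cumulants} $\kappa(P,Q)$ are defined by the power series
\begin{equation}
\log\E\exp(uX+v\overline X)=\sum_{P,Q\ge0}\kappa(P,Q)\,\frac{u^Pv^Q}{P!\,Q!}.   \label{eqn:cumulants}
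\end{equation}
By the symmetry of $X$, we have $\kappa(P,Q)=0$ whenever $P+Q$ is odd.

Let $f(z)=\sum_{j=0}^{n-1}c_jz^j$ be in $\C[z]$. Reading the subscripts of the coefficients modulo~$n$, put $f^r(z)=\sum_{j=0}^{n-1}c_{j+r}z^j$. Write $\omega=e^{2\pi i/n}$ and
\[
x_t=f(\omega^t)/\sqrt n\quad\text{for $t\in\Z/n\Z$}.
\]
We compare these $n$ numbers with $n$ independent copies $X_t$ of $X$ by means of
\begin{equation}
\Delta(f)=\max_{t_1,\dots,t_{2q}}\Biggabs{\frac1n\sum_{m}\prod_{k=1}^qx_{m+t_k}\overline{x_{m+t_{q+k}}}-\E\prod_{k=1}^qX_{t_k}\overline{X_{t_{q+k}}}},   \label{eqn:Delta}
\end{equation}
where $m$ and $t_1,\dots,t_{2q}$ range over $\Z/n\Z$. All three theorems are instances of the following proposition.

\begin{proposition}
\label{pro:main}
For each $n$ in an infinite set of positive integers, let $f$ be a polynomial as above and let $r$ be an integer. If $(\log n)^{2q}\Delta(f)\to0$ and $r/n\to R$ as $n\to\infty$, then
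\begin{multline*}
\lim_{n\to\infty}\left(\frac{\norm{f^r}_{2q}}{\sqrt n}\right)^{2q}\\
=\sums{\pi\in\Pi_{2q}\\\text{$\pi$ even}}\;\sums{a_1,\dots,a_\ell\in\Z\\a_1+\dots+a_\ell=q}\;\prod_{i=1}^\ell\frac{\kappa(P_i,Q_i)}{(2N_i-1)!}\eul{2N_i-1}{2R(N_i-P_i)+a_i-1},
\end{multline*}
where $\ell$, $N_i$, and $P_i$ are as in Theorem~\ref{thm:shifted} and $Q_i=2N_i-P_i$.
\end{proposition}

The proof uses two lemmas. For $z$ on the unit circle, put
\[
D(z)=\frac1n\sum_{j=r}^{r+n-1}z^j,\qquad w_t(z)=D(\omega^{-t}z),\qquad Z(z)=\sum_{t\in\Z/n\Z}X_t\,w_t(z).
\]
The first lemma allows us to replace $f^r/\sqrt n$ by the random function $Z$.

\begin{lemma}
\label{lem:comparison}
We have
\[
\Biggabs{\left(\frac{\norm{f^r}_{2q}}{\sqrt n}\right)^{2q}-\int\E\abs{Z}^{2q}\,d\mu}\le(3+\log n)^{2q}\,\Delta(f).
\]
\end{lemma}

\begin{proof}
Put $Y(z)=z^rf^r(z)/\sqrt n$. Fourier inversion gives $c_j=n^{-1/2}\sum_tx_t\,\omega^{-tj}$ for all $j\in\Z$, so that $Y(z)=\sum_tx_t\,w_t(z)$ and therefore
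\[
Y(\omega^mz)=\sum_tx_{m+t}\,w_t(z).
\]
Multiply out $\abs{Y(\omega^mz)}^{2q}$ and $\abs{Z(z)}^{2q}$ and compare term by term to obtain
\begin{equation}
\Biggabs{\frac1n\sum_m\abs{Y(\omega^mz)}^{2q}-\E\abs{Z(z)}^{2q}}\le\Delta(f)\bigg(\sum_t\abs{w_t(z)}\bigg)^{2q}.   \label{eqn:pointwise}
\end{equation}
We have $\abs{D}\le1$ on the circle and, for $0<\abs{y}\le1/2$,
\[
\abs{D(e^{2\pi iy})}\le\frac{1}{n\abs{\sin\pi y}}\le\frac{1}{2n\abs{y}}.
\]
Write each of the $n$ equally spaced points $\omega^{-t}z$ as $e^{2\pi iy}$ with $\abs{y}\le1/2$. For each integer $k\ge0$, at most two of them satisfy $k\le n\abs{y}<k+1$. Hence
\[
\sum_t\abs{w_t(z)}\le2+\sum_{k=1}^n\frac1k\le3+\log n.
\]
Now integrate~\eqref{eqn:pointwise} and use the rotation invariance of $\mu$.
\end{proof}

The second lemma evaluates the power sums
\[
S_{P,Q}(z)=\sum_{t\in\Z/n\Z}w_t(z)^P\,\overline{w_t(z)}^{\,Q}.
\]

\begin{lemma}
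\label{lem:power_sums}
Let $P,Q\ge0$ and $N\ge1$ be integers with $P+Q=2N$, and suppose that $r/n\to R$. Then
\[
S_{P,Q}(z)=\sum_{a\in\Z}s_n(a)\,z^{(a-Q)n},
\]
where $s_n(a)=0$ for all $a$ outside a finite set independent of $n$, and
\[
\lim_{n\to\infty}s_n(a)=\frac{1}{(2N-1)!}\eul{2N-1}{2R(N-P)+a-1}\quad\text{for each $a\in\Z$}.
\]
\end{lemma}

\begin{proof}
For $m\in\Z$, let $b(m)$ be the coefficient of $z^m$ in
\[
(1+z+\dots+z^{n-1})^{2N}=(1-z^n)^{2N}(1-z)^{-2N}.
\]
By the binomial theorem,
\[
b(m)=\sum_{0\le j\le m/n}(-1)^j\binom{2N}{j}\binom{m-jn+2N-1}{2N-1}.
\]
Comparing termwise with~\eqref{eqn:eulerian}, we see that
\begin{equation}
\frac{b(m)}{n^{2N-1}}\to\frac{1}{(2N-1)!}\eul{2N-1}{M-1}\quad\text{if $n\to\infty$ and $m/n\to M$}.   \label{eqn:b_limit}
\end{equation}
On the unit circle we have $\overline{D(z)}=z^{-(2r+n-1)}D(z)$, and so
\[
D(z)^P\,\overline{D(z)}^{\,Q}=\frac{1}{n^{2N}}\sum_{m\in\Z}b(m)\,z^{m-2r(N-P)-Q(n-1)}.
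\]
Replacing $z$ by $\omega^{-t}z$ and summing over $t$ multiplies a term by $n$ if its exponent is divisible by $n$, and removes it otherwise. This gives the required expansion with
\[
s_n(a)=\frac{b(an+2r(N-P)-Q)}{n^{2N-1}},
\]
whose limit is given by~\eqref{eqn:b_limit}. Finally, $b(m)=0$ unless $0\le m<2Nn$, and $r/n$ is bounded, so the values of $a$ with $s_n(a)\ne0$ are bounded independently of~$n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:main}]
Fix $z$ on the unit circle and put $K(u,v)=\log\E\exp(uZ+v\overline Z)$. Since the $X_t$ are independent, \eqref{eqn:cumulants} gives
\[
K(u,v)=\sum_t\log\E\exp\big(uw_tX+v\overline{w_t}\,\overline X\big)=\sum_{P,Q\ge0}\kappa(P,Q)\,S_{P,Q}(z)\,\frac{u^Pv^Q}{P!\,Q!}.
\]
For any partial derivatives $\partial_1,\dots,\partial_m$, we have
\[
\partial_1\cdots\partial_m\,e^K=e^K\sum_{\pi\in\Pi_m}\,\prod_{B\in\pi}\partial_BK,\qquad\text{where $\partial_B=\prod_{k\in B}\partial_k$}.
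\]
This follows by induction on $m$: a further derivative either acts on $e^K$ and starts a new block, or acts on a factor $\partial_BK$ and joins the block $B$. Take $m=2q$, let $\partial_k$ be $\partial/\partial v$ for $k\le q$ and $\partial/\partial u$ for $k>q$, and set $u=v=0$. Blocks of odd size contribute a factor zero, so we obtain
\begin{equation}
\E\abs{Z(z)}^{2q}=\sums{\pi\in\Pi_{2q}\\\text{$\pi$ even}}\;\prod_{i=1}^\ell\kappa(P_i,Q_i)\,S_{P_i,Q_i}(z).   \label{eqn:moment}
\end{equation}
Expand the $i$-th factor by Lemma~\ref{lem:power_sums}, with summation index $a_i$. Since $Q_1+\dots+Q_\ell=q$, the term indexed by $(a_1,\dots,a_\ell)$ is a constant multiple of $z^{(a_1+\dots+a_\ell-q)n}$. Integration of~\eqref{eqn:moment} over the circle therefore retains exactly the terms with $a_1+\dots+a_\ell=q$. By Lemma~\ref{lem:power_sums}, this finite sum tends to the claimed expression, and by Lemma~\ref{lem:comparison} so does $(\norm{f^r}_{2q}/\sqrt n)^{2q}$.
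\end{proof}

\section{Fekete polynomials}
\label{sec:fekete}

Here we deduce Theorem~\ref{thm:shifted}, which includes Theorem~\ref{thm:fekete}, and then Corollary~\ref{cor:fekete}. We use the Weil bound in the following form~\cite[Theorem~5.41]{LidNie1997}.

\begin{lemma}
\label{lem:weil}
If $h\in\F_p[y]$ is monic of degree $d$ and is not the square of a polynomial, then $\abs{\sum_{m\in\F_p}\leg{h(m)}{p}}\le(d-1)\sqrt p$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:shifted}]
Take $n=p$ and $f=f_p$, and let $X$ be uniform on $\{-1,1\}$. Then $\E\exp(uX+v\overline X)=\cosh(u+v)$, so~\eqref{eqn:T_and_C} shows that $\kappa(P,Q)=T(N)$ whenever $P+Q=2N>0$.

The values $f_p(\omega^t)$ are quadratic Gauss sums, so $x_t=\leg{t}{p}\,x_1$ and $\abs{x_1}=1$ (see~\cite[Theorems~5.11 and~5.12]{LidNie1997}). Thus the average in~\eqref{eqn:Delta} is
\[
\frac1p\sum_{m\in\F_p}\leg{h(m)}{p},\qquad\text{where $h(y)=(y+t_1)\cdots(y+t_{2q})$}.
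\]
If each residue occurs an even number of times among $t_1,\dots,t_{2q}$, then the expectation in~\eqref{eqn:Delta} is $1$. In this case $h$ is a square with at most $q$ distinct roots, so the average is within $q/p$ of $1$. Otherwise the expectation is $0$ and Lemma~\ref{lem:weil} applies to $h$. Hence $\Delta(f_p)\le2q/\sqrt p$, and Proposition~\ref{pro:main} gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fekete}]
Put $F_0(y)=1$ and, for $N,k\ge1$,
\begin{align*}
A_N(y)&=\frac{1}{(2N-1)!}\sum_{a=1}^{2N-1}\eul{2N-1}{a-1}y^a,\\
F_k(y)&=\sums{\pi\in\Pi_{2k}\\\text{$\pi$ even}}\;\prod_{i=1}^\ell T(N_i)A_{N_i}(y),
\end{align*}
where $2N_1,\dots,2N_\ell$ are the block sizes of $\pi$. The limit in Theorem~\ref{thm:fekete} is the coefficient of $y^q$ in $F_q(y)$. There are $\binom{2k-1}{2j-1}$ possible blocks of size $2j$ containing the element $1$. Splitting off this block gives
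\[
F_k(y)=\sum_{j=1}^k\binom{2k-1}{2j-1}T(j)A_j(y)F_{k-j}(y).
\]
For $k\ge1$, only the powers $y,\dots,y^{2k-1}$ occur in $F_k(y)$. By induction on $k$, the coefficient of $y^m$ in $F_k(y)$ is therefore $F(k,m)$.
\end{proof}

\section{Galois polynomials}
\label{sec:galois}

It remains to deduce Theorem~\ref{thm:galois} and Corollary~\ref{cor:galois}. Given a nontrivial additive character $\psi$ of a finite field $\F_s$, the Gauss sum of a multiplicative character $\xi$ is
\[
\tau(\xi)=\sum_{y\in\F_s^*}\psi(y)\xi(y).
\]
Its modulus is $1$ for trivial $\xi$ and $\sqrt s$ otherwise~\cite[Theorem~5.11]{LidNie1997}. We use the following bound of Katz~\cite[pp.~161--162]{Kat1988} (see also~\cite[Lemma~4.2]{GunSch2017b} for this formulation).

\begin{lemma}
\label{lem:katz}
If $(\alpha_1,\dots,\alpha_q)$ and $(\beta_1,\dots,\beta_q)$ are tuples of multiplicative characters of $\F_s$ that are not rearrangements of each other, then
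\[
\Biggabs{\sum_\xi\prod_{k=1}^q\tau(\xi\alpha_k)\overline{\tau(\xi\beta_k)}}\le q\,s^{q+1/2},
\]
where $\xi$ ranges over all multiplicative characters of $\F_s$.
\end{lemma}

The choice of $\psi$ is immaterial here, since changing it multiplies the sum by a constant of modulus $1$.

We call a partition in $\Pi_{2k}$ \emph{balanced} if each of its blocks has equally many elements in $\{1,\dots,k\}$ and in $\{k+1,\dots,2k\}$.

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
Take $f=g_n$ and $r=0$, and let $X$ be uniform on the unit circle. Then $\E\exp(uX+v\overline X)=\sum_{k\ge0}(uv)^k/(k!)^2$, so~\eqref{eqn:T_and_C} shows that $\kappa(N,N)=C(N)$ for $N\ge1$ and $\kappa(P,Q)=0$ for $P\ne Q$.

We have $x_t=\tau(\chi^t)/\sqrt n$, where $\chi$ is the generator of the character group of $\F_{n+1}^*$ with $\chi(\theta)=\omega$. If $(t_{q+1},\dots,t_{2q})$ is a rearrangement of $(t_1,\dots,t_q)$, then the expectation in~\eqref{eqn:Delta} is $1$. In this case the terms of the average are $\prod_{k=1}^q\abs{x_{m+t_k}}^2$. All but at most $q$ of them equal $(1+1/n)^q$ and the others are smaller, so the average is $1+O(1/n)$. For every other tuple the expectation is $0$, and by Lemma~\ref{lem:katz} the average has modulus at most $q(n+1)^{q+1/2}/n^{q+1}$. Hence $\Delta(g_n)=O(n^{-1/2})$, and Proposition~\ref{pro:main} applies with $R=0$.

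Only balanced partitions contribute to the limit. Each of them arises exactly once by taking a partition in $\Pi_q$, say with block sizes $N_1,\dots,N_\ell$, and distributing $q+1,\dots,2q$ among its blocks so that the $i$-th block receives $N_i$ new elements. There are $\binom{q}{N_1,\dots,N_\ell}$ such distributions, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:galois}]
With $A_N(y)$ as in Section~\ref{sec:fekete}, put $G_0(y)=1$ and, for $k\ge1$,
\[
G_k(y)=\sums{\pi\in\Pi_{2k}\\\text{$\pi$ balanced}}\;\prod_{i=1}^\ell C(N_i)A_{N_i}(y),
\]
where $2N_1,\dots,2N_\ell$ are the block sizes of $\pi$. By the preceding proof, the limit in Theorem~\ref{thm:galois} is the coefficient of $y^q$ in $G_q(y)$. This time there are $\binom{k}{j}\binom{k-1}{j-1}$ possible blocks of size $2j$ containing $1$, so that
\[
G_k(y)=\sum_{j=1}^k\binom{k}{j}\binom{k-1}{j-1}C(j)A_j(y)G_{k-j}(y).
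\]
As before, it follows that the coefficient of $y^m$ in $G_k(y)$ is $G(k,m)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBMST2020}
P.~Balister, B.~Bollob\'as, R.~Morris, J.~Sahasrabudhe, and M.~Tiba, \emph{Flat Littlewood polynomials exist}, Ann. of Math. (2) \textbf{192} (2020), 977--1004.

\bibitem{BKS2025}
J.~W. Bober, O.~Klurman, and B.~Shala, \emph{Distribution of mixed character sums and extremal problems for Littlewood polynomials}, arXiv:2510.06161.

\bibitem{Bor2002}
P.~Borwein, \emph{Computational excursions in analysis and number theory}, Springer, New York, 2002.

\bibitem{CGPS2000}
B.~Conrey, A.~Granville, B.~Poonen, and K.~Soundararajan, \emph{Zeros of Fekete polynomials}, Ann. Inst. Fourier (Grenoble) \textbf{50} (2000), 865--889.

\bibitem{GunSch2017}
Ch.~G\"unther and K.-U. Schmidt, \emph{$L^q$ norms of Fekete and related polynomials}, Canad. J. Math. \textbf{69} (2017), 807--825; arXiv:1602.01750.

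\bibitem{GunSch2017b}
Ch.~G\"unther and K.-U. Schmidt, \emph{Merit factors of polynomials derived from difference sets}, J. Combin. Theory Ser. A \textbf{145} (2017), 340--363; arXiv:1503.05858.

\bibitem{HohJen1988}
T.~H{\o}holdt and H.~E. Jensen, \emph{Determination of the merit factor of Legendre sequences}, IEEE Trans. Inform. Theory \textbf{34} (1988), 161--164.

\bibitem{JedKatSch2013}
J.~Jedwab, D.~J. Katz, and K.-U. Schmidt, \emph{Advances in the merit factor problem for binary sequences}, J. Combin. Theory Ser. A \textbf{120} (2013), 882--906.

\bibitem{JenJenHoh1991}
J.~M. Jensen, H.~E. Jensen, and T.~H{\o}holdt, \emph{The merit factor of binary sequences related to difference sets}, IEEE Trans. Inform. Theory \textbf{37} (1991), 617--626.

\bibitem{Kat1988}
N.~M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Stud., vol. 116, Princeton University Press, Princeton, NJ, 1988.

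\bibitem{KLM2023}
O.~Klurman, Y.~Lamzouri, and M.~Munsch, \emph{$L_q$ norms and Mahler measure of Fekete polynomials}, arXiv:2306.07156.

\bibitem{LeoShi1959}
V.~P. Leonov and A.~N. Shiryaev, \emph{On a method of calculation of semi-invariants}, Theory Probab. Appl. \textbf{4} (1959), 319--329.

\bibitem{LidNie1997}
R.~Lidl and H.~Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge University Press, Cambridge, 1997.

\bibitem{Lit1968}
J.~E. Littlewood, \emph{Some problems in real and complex analysis}, D. C. Heath, Lexington, MA, 1968.

\bibitem{Mon1980}
H.~L. Montgomery, \emph{An exponential polynomial formed with the Legendre symbol}, Acta Arith. \textbf{37} (1980), 375--380.

\bibitem{Mos2024}
M.~J. Mossinghoff, \emph{Mahler's problem and Turyn polynomials}, arXiv:2405.08281.

\bibitem{OAI2026}
OpenAI, \emph{Ultraflat real Littlewood polynomials}, preprint, October 2026, \texttt{github.com/openai/math}.

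\end{thebibliography}

\end{document}
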